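# Current bounds and bistability in spin transport through a sine-Gordon wire

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the classical forced sine-Gordon model of an interacting wire between Luttinger-liquid leads, whose nonlinear spin current was previously computed numerically. When the Luttinger parameter of the wire does not exceed that of the leads, we prove that the square-root law of an overdamped Josephson junction bounds the mean current from below, for every length and initial state. Below an explicit length, the transition has no hysteresis and a single oscillating state attracts all solutions. Long wires with a smaller Luttinger parameter than the leads are instead bistable. The critical bias grows linearly with the length $L$, but a stable, almost ballistic state survives down to a bias of order $L^{1/3}$. A period-doubling instability shows that this exponent is optimal for that state when the Luttinger parameter is small.

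## I. Introduction

The sine-Gordon model describes the spin sector of interacting one-dimensional fermions [1] as well as the phase of a long Josephson junction. In a two-terminal geometry, it poses a basic nonequilibrium problem: a bias pushes the field across a periodic potential, and energy can escape only through the contacts. This geometry is accessible with ultracold atoms [2,3].

Without the cosine term, the conductance is fixed by the Luttinger parameter $K_L$ of the leads [4]. With it, finite wires have been studied by perturbative, instanton and renormalization-group methods [5,6]. Visuri [7] treated the nonlinear regime by integrating the classical equation of motion numerically. The simulations show an insulator below a critical bias $\Delta h_c$ and an oscillating current above it. For weak coupling, the mean current follows $G_0\sqrt{\Delta h^2-\Delta h_c^2}$, and at large bias it approaches $K_LG_0\Delta h$. The square-root law was not derived. For some parameters, conduction was also seen below $\Delta h_c$, which was tentatively related to the correlation length.

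Related equations have a long history. Inertia causes hysteresis in a point junction [8]. Strong bulk damping makes driven chains and wave equations order preserving [9,10], and rotating waves are known to exist in damped annular junctions [11]. The uniformly rotating state of a long junction has parametric instabilities [12], which in an inhomogeneous medium have a finite gain [13]. We use these ideas below. The results themselves do not apply to the wire, which has no bulk damping and rotates nonuniformly.

Here, we replace the numerical observations of Ref. [7] by theorems and show that the picture of a single threshold fails in long wires. Section II sets up the model, Sec. III states the results, and Sec. IV relates them to the parameters of Ref. [7]. Sections V and VI contain the discussion and conclusions. The proofs are in the Appendices.

## II. Model

### A. Equation of motion

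The wire has length $L$, Luttinger parameter $K_\sigma$, spin velocity $v_\sigma$, backscattering coupling $y_{1\perp}$ and short-distance cutoff $\alpha$. Its phonon mass and critical bias are [7]

$$
M=\frac{2v_\sigma}{\alpha}\sqrt{K_\sigma|y_{1\perp}|},\qquad 
\Delta h_c=\frac{2Lv_\sigma|y_{1\perp}|}{\alpha^2}.
$$

We measure time in units of $1/M$ and length in units of $v_\sigma/M$. Let $u=2\sqrt2\,\phi_\sigma$, with the origin placed at a minimum of the potential and the sign chosen so that a positive bias increases $u$. Then

$$
u_{tt}-u_{xx}=F\equiv f-\sin u,\qquad |x|<\ell. \tag{1}
$$

At a sharp contact, $\phi_\sigma$ and $(v/K)\partial_x\phi_\sigma$ are continuous. Since the leads carry only outgoing waves,

$$
u_x=\mp\eta\,u_t\qquad\text{at }x=\pm\ell. \tag{2}
$$

The three parameters are

$$
f=\frac{\Delta h}{\Delta h_c}\ge0,\qquad \ell=\frac{ML}{2v_\sigma},\qquad \eta=\frac{K_\sigma}{K_L}.
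$$

We allow all initial data of finite energy, $(u,u_t)\in H^1\times L^2$. The nonlinearity is globally Lipschitz, so these give unique global solutions.

### B. Observables

The spin current is $j_\sigma=G_0Mu_t$, with $G_0=1/(2\pi)$. We write $j^{av}_\sigma(t)$ for its average over the wire. The mean current $\overline{j_\sigma}$ denotes any limit point of $T^{-1}\int_0^Tj^{av}_\sigma dt$ as $T\to\infty$.

A *periodic conducting state* satisfies $u(x,t+2\pi/\omega)=u(x,t)+2\pi$ and has $\overline{j_\sigma}=G_0M\omega$. We also define

$$
\omega_c=\frac{\ell}{\eta}=\frac{K_L\Delta h_c}{M},\qquad \omega_0=\omega_cf=\frac{K_L\Delta h}{M}.
$$

The frequency $\omega_0$ corresponds to ballistic transport, and $\omega_c^2$ plays the role of the Stewart-McCumber parameter [8].

### C. Solution along characteristics

For $s=\pm$, let $\partial_s=\partial_t+s\partial_x$. The quantity $\partial_{-s}u$ travels in the direction $s$ with source $F$. At a contact it is reflected with amplitude $r=(1-\eta)/(1+\eta)$. Therefore

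$$
\partial_{-s}u(x,t)=\int_0^\infty r^{N_s(t')}F\big(x_s(t'),t-t'\big)\,dt'+\chi_s(x,t). \tag{3}
$$

Here, $x_s(t')$ is the ray that leaves $x$ in the direction $-s$ and bounces between the contacts, and $N_s(t')$ counts its reflections. We set $F=f$ at negative times. The transient $\chi_s$ is a free wave whose $L^2$ norm is multiplied by $|r|$ in each time $2\ell$. In particular, $u_t$ and $u_x$ stay bounded in $L^2$.

For $\eta\le1$, all weights in Eq. (3) are nonnegative. The two rays together cover each point of the wire with total weight $1+2r/(1-r)=1/\eta$. Averaging over $s$ gives

$$
u_t=\omega_c\,PF+\tfrac12(\chi_++\chi_-), \tag{4}
$$

where $PF(x,t)$ is the mean of $F(x',t-t')$ under a probability measure. For every $x$, the point $x'$ is uniformly distributed over the wire. Since $r\le e^{-2\eta}$ and $N_s\ge t'/(2\ell)-1$, the delay $t'$ has density at most

$$
e^2\,\omega_c^{-1}\,e^{-t'/\omega_c}. \tag{5}
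$$

## III. General solution

### A. Bounds on the current

**Result 1.** *For all $\ell$ and $\eta$, static solutions exist exactly when $\Delta h\le\Delta h_c$, and one of them is Lyapunov stable when $\Delta h<\Delta h_c$. Every solution satisfies*

$$
K_LG_0\max(\Delta h-\Delta h_c,0)\le\overline{j_\sigma}\le K_LG_0\Delta h. \tag{6}
$$

*If $K_\sigma\le K_L$ and $\Delta h>\Delta h_c$, every solution also satisfies*

$$
\overline{j_\sigma}\ \ge\ K_LG_0\sqrt{\Delta h^2-\Delta h_c^2}, \tag{7}
$$

$$
\limsup_{t\to\infty}\big|j^{av}_\sigma(t)-K_LG_0\Delta h\big|\le K_LG_0\Delta h_c. \tag{8}
$$

The proof is in Appendix A. Equation (7) needs no small parameter and no assumption that the motion is periodic. By Eq. (4), the wire is an overdamped junction with a delayed response, and a convexity argument shows that the delay can only increase the mean current. Equation (8) bounds the peak-to-peak amplitude by $2K_LG_0\Delta h_c$, the value approached numerically near threshold in Ref. [7].

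### B. Transition from insulator to conductor in short wires

Define the length

$$
\ell_*(\eta)=\max_{0<\vartheta<\pi/2}\cos\vartheta\;\operatorname{artanh}(\eta\sin\vartheta). \tag{9}
$$

It satisfies $\ell_*\ge\eta/2$, and $\ell_*(1)=\max_z z/\cosh z\approx0.663$.

**Result 2.** *Let $K_\sigma\le K_L$ and $\ell<\ell_*(\eta)$.*

*(a) For $\Delta h\le\Delta h_c$, every solution has $\overline{j_\sigma}=0$.*

*(b) For $\Delta h>\Delta h_c$, there is a periodic conducting state, unique up to a time shift. Every solution approaches its orbit in the energy norm.*

*(c) There are absolute constants $c,C>0$ such that, for $\omega_c\le c$ and all $\Delta h>\Delta h_c$,*

$$
1\le\frac{\overline{j_\sigma}}{K_LG_0\sqrt{\Delta h^2-\Delta h_c^2}}\le1+C\omega_c^4. \tag{10}
$$

The proof is in Appendix B. Equation (10) shows that the bound (7) is sharp. It also explains the accuracy of the square-root law at weak coupling: the relative error is of order $y_{1\perp}^2$, uniformly down to the threshold.

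### C. Bistability in long wires

**Result 3.** *Fix $\eta_0<1$. There is a constant $C$ such that the following holds for all $\eta\le\eta_0$ and $\ell\ge1$.*

*(a) If $f^3\ell^2\ge C\eta^{3/2}$, there is a periodic conducting state with*

$$
\overline{j_\sigma}=K_LG_0\Delta h\left[1-\frac{1+O(1/\omega_0)}{2(1-\eta^2)^2}\left(\frac{M}{K_L\Delta h}\right)^4\right]. \tag{11}
$$

*(b) This state is orbitally asymptotically stable in the energy norm if $f^3\ell^2\ge C$, that is, if*

$$
\Delta h\ \ge\ C^{1/3}\ell^{-2/3}\,\Delta h_c=C^{1/3}\,\frac{M}{K_\sigma}\,\ell^{1/3}. \tag{12}
$$

*(c) For each compact interval $I\subset(0,\pi/8)$, there is an $\eta_1>0$ such that the state has a real Floquet multiplier below $-1$ whenever $\eta\le\eta_1$, $\ell\ge\eta^{-3/2}$, $f^3\ell^2\in I$ and $\omega_0\ell\in\pi\mathbb Z$.*

The proofs are in Appendices C and D. By Results 1 and 3(b), a stable insulator and an almost perfect conductor coexist for

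$$
C^{1/3}\ell^{-2/3}\le\Delta h/\Delta h_c<1.
$$

For $\ell\to\infty$, this window fills the whole range below $\Delta h_c$. The leading deviation from ballistic transport in Eq. (11) does not depend on the length.

The biases in part (c) are spaced by only $2\pi v_\sigma/(K_LL)$. At each fixed small $\eta$, they occur in arbitrarily long wires. Thus the exponent $1/3$ in Eq. (12) cannot be lowered, and the constant in part (b) must be at least $\pi/8$.

The mechanism is as follows. The conducting state is close to $u=\omega t-fx^2/2$. It amplifies pairs of counterpropagating waves whose frequencies add up to $\omega$. The spin-density gradient detunes each pair except in a region of width $f^{-1/2}$, as in Rosenbluth's theory [13]. The amplitude coupling per passage is therefore of order $\omega^{-1}f^{-1/2}$, while the loss at a contact is of order $\eta$. The two balance at $f^3\ell^2\sim1$.

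## IV. Relation to simulated and experimental parameters

The generic simulations of Ref. [7] use $L=\alpha=1$, so that $\ell=\sqrt{K_\sigma y_{1\perp}}$. For $K_\sigma=K_L=1$ and sharp contacts, Result 2(a,b) covers $y_{1\perp}<0.439$. Equation (7) covers all couplings. For $K_\sigma=K_L$ and uniform velocity, it also holds for the smoothed contacts used there (Appendix A).

Conduction below $\Delta h_c$ was found for $K_\sigma=0.2$ and for $K_L=2$. These cases have $(\ell,\eta)\approx(0.32,0.2)$ and $(0.71,0.5)$, well above $\ell_*\approx0.10$ and $0.26$. The uniform static solution persists up to $\Delta h_c$ in both, also with the smoothed contacts. The lower threshold therefore signals coexistence of two states, rather than a reduced static critical bias.

Attractive contact interactions with noninteracting leads give $K_\sigma<K_L=1$, so Eq. (7) applies to the classical model of the experiment in Ref. [2]. There the spin imbalance decays in time, which sweeps the bias downward. In a long wire, we expect such a sweep to probe the end of the conducting branch rather than $\Delta h_c$.

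## V. Discussion

All results concern the classical equation at zero temperature. Quantum or thermal fluctuations can cause transitions between the coexisting states, and we have not estimated their rates. The limit of small $K_\sigma$ used in Result 3(c) is the one in which the classical approximation is best justified.

Some classical questions remain open. The condition $\ell<\ell_*$ is sufficient for the absence of hysteresis, but we do not claim that it is necessary. Result 3 does not cover $K_\sigma\ge K_L$, and its instability statement is proved only for small $\eta$. It concerns the almost ballistic state and does not exclude other conducting states at lower bias.

## VI. Conclusions

For $K_\sigma\le K_L$, the Josephson square-root law is an exact lower bound on the spin current of the classical sine-Gordon wire. Short wires have a single transition at $\Delta h_c$ and a unique oscillating state above it. In long wires with $K_\sigma<K_L$, the bias $\Delta h_c\propto L$ marks only the end of the insulating state, and stable ballistic conduction persists down to a bias of order $L^{1/3}$.

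## Appendix A: Proof of the current bounds

For a static solution, Eqs. (1) and (2) give $\int\sin u\,dx=2\ell f$, so $f\le1$. Conversely, $u=\arcsin f$ is a solution for $f\le1$. The functional

$$
\mathcal E=\int\Big[\tfrac12(u_t^2+u_x^2)-\cos u-fu\Big]dx
$$

obeys

$$
\dot{\mathcal E}=-\eta\sum_\pm u_t(\pm\ell,t)^2. \tag{A1}
$$

For $f<1$, it has a nondegenerate local minimum at $u=\arcsin f$, which proves stability.

Let $JT$ be the increase of the spatial mean of $u$ during $[0,T]$. Since the gradient is bounded in $L^2$, $J$ is bounded and the increase at either contact is $JT+O(1)$. Integrating Eq. (1) over space and time gives

$$
2\eta JT\ge2\ell(f-1)T-O(1).
$$

Equation (A1) and the Cauchy-Schwarz inequality give

$$
2\ell fJT\ge2\eta J^2T-O(1).
$$

Every limit point of $J$ thus lies between $\omega_c\max(f-1,0)$ and $\omega_cf$, which is Eq. (6).

Now let $\eta\le1$. Equation (8) follows from Eq. (4) and $|F-f|\le1$. For $f>1$, $F$ is bounded between positive constants. Applying $z\ge1+\ln z$ to $z=F(x',t-t')/F(x,t)$ gives

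$$
\frac{u_t}{F}\ \ge\ \omega_c\big(1+P\ln F-\ln F\big)+\frac{\chi_++\chi_-}{2F}. \tag{A2}
$$

Average over the wire and integrate over $[0,T]$. A primitive of $1/(f-\sin u)$ is $u/\sqrt{f^2-1}$ plus a periodic function. The left side therefore gives $JT/\sqrt{f^2-1}+O(1)$.

On the right, a delay $t'$ changes the time integral of $\ln F$ by at most $2t'\sup|\ln F|$. Since $x'$ is uniform and $t'$ has a finite mean, the two logarithms cancel up to $O(1)$. The transient also contributes $O(1)$. Hence

$$
J\ge\omega_c\sqrt{f^2-1}-O(1/T),
$$

which is Eq. (7).

For matched leads and smooth contacts, the source in Eq. (1) is $\varrho(x)F$ on a finite interval with outgoing boundary conditions, where $\varrho\ge0$ and $\int\varrho=2\ell$. Equation (4) then holds with $t'=|x-x'|$ and with $x'$ distributed as $\varrho/(2\ell)$. Taking all spatial averages with this weight gives the same proof.

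## Appendix B: Short wires

Call $u$ a *steady solution* if it is defined for all real $t$ and satisfies Eq. (3) with $\chi_s=0$ and $F=f-\sin u$ throughout.

The gradient bound makes the late time translates of any solution equicontinuous. Modulo $2\pi$, every sequence of them has a locally uniformly convergent subsequence. By Eq. (3), the limit is a steady solution and the gradients converge in $L^2$. Steady solutions therefore exist, and it suffices to classify them. In parts 1 and 2, constants may depend on $f,\ell,\eta$.

### 1. A preserved order

The order below adapts the idea of Refs. [9,10] to boundary damping. Set $m=\ell_*/\ell>1$. With $\vartheta$ the maximizer in Eq. (9), let

$$
\gamma=m\tan\vartheta,\qquad q=m/\cos\vartheta,\qquad b(x)=q\tanh qx.
$$

Then $b'=m^2+\gamma^2-b^2>0$ and $b(\pm\ell)=\pm\eta\gamma$. The functions $e_s=\gamma+sb$ are nonnegative and comparable to $r+\ell+sx$.

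The difference $w$ of two solutions obeys Eq. (2) and $w_{tt}-w_{xx}+c(x,t)w=0$, with $|c|\le1$. Put $a_s=\partial_{-s}w+e_sw$. Direct substitution gives

$$
\partial_sa_s=(m^2-c)\,w+e_s\,a_{-s},\qquad w_t+\gamma w=\tfrac12(a_++a_-), \tag{B1}
$$

with $a_{-s}=ra_s$ at $x=s\ell$.

Write $w\succeq0$ at a given time if $w,a_+,a_-\ge0$ on the wire. All couplings in Eq. (B1) are nonnegative, so iterating its integral form shows that $w\succeq0$ persists in time.

Equation (3) and its time derivative give, for all steady solutions,

$$
|\partial_{-s}u|+|\partial_{-s}u_t|\le Ce_s. \tag{B2}
$$

Consequently, a difference of steady solutions is $\succeq0$ whenever it exceeds a fixed constant on the whole wire.

### 2. Classification of steady solutions

Let $f\le1$. At any time, a steady solution lies, in this order, between two of the constant solutions $\arcsin f+2\pi N$ whose distance is at most $C$. It stays between them, so its oscillation over all times is at most $C$. A general solution thus varies by at most $C+1$ over any window of fixed length at sufficiently late times. Since that length is arbitrary, $\overline{j_\sigma}=0$. This proves Result 2(a).

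Let $f>1$, so that $u_t\ge\omega_c(f-1)$ by Eq. (4). Take two steady solutions $u,\tilde u$ and write $u^\tau(t)=u(t+\tau)$. By Eq. (B2), at any time $t_0$ there are shifts with

$$
u^{\tau_1}\preceq\tilde u\preceq u^{\tau_2},\qquad 0\le\tau_2-\tau_1\le C.
$$

One of the two differences, call it $w$, satisfies $w(0,t_0)\ge c_1(\tau_2-\tau_1)$.

Since $a_s\ge0$, we have $\partial_{-s}w\ge-2\gamma w$. Following reflected characteristics gives $w\ge c_2(\tau_2-\tau_1)$ on the whole wire for $t_0+\ell\le t\le t_0+5\ell$. The source of $a_s$ in Eq. (B1) is at least $(m^2-1)w$. Integrating it along a characteristic with one reflection gives $a_s\ge c_3(\tau_2-\tau_1)e_s$ at time $t_0+5\ell$. Thus $w\succeq c_4(\tau_2-\tau_1)$ at that time.

On the other hand, Eq. (B2) gives $u^{\tau+\epsilon}-u^\tau\preceq C\epsilon$. We can therefore move one of the two shifts inward by a fixed fraction of $\tau_2-\tau_1$ in each time $5\ell$.

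Sending $t_0\to-\infty$ shows that $\tilde u$ has the Cauchy data of some $u^\tau$ at every time. Forward uniqueness and $u_t>0$ make $\tau$ independent of time. The choice $\tilde u=u+2\pi$ shows that $u$ is periodic. This proves Result 2(b).

### 3. Accuracy of the square-root law

Constants are now absolute. For the periodic state, let

$$
\Theta=\sup\frac{u_t}{\omega_cF},\qquad z=\ln\frac{F(x',t-t')}{F(x,t)}.
$$

Since $\partial_\pm u\ge0$, we have $|\partial_\pm\ln F|\le2u_t/F\le2\omega_c\Theta$. Along the rays, this gives $|z|\le2\omega_c\Theta t'$. If $\Theta\le3$ and $\omega_c$ is small, Eqs. (4) and (5) give

$$
\Theta\le\sup_xP\,e^{6\omega_ct'}\le1+C\omega_c^2\le2.
$$

So $\Theta$ never lies in $(2,3]$. It is continuous in $f>1$, by compactness and uniqueness of the periodic state. Also $\Theta\le(f+1)/(f-1)\le2$ for $f\ge3$. Hence $\Theta\le2$ for all $f>1$.

Let $\mathbb E$ denote the average over $P$, the wire and one period. As in Appendix A, $\mathbb Ez=0$ and

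$$
\frac{\omega}{\omega_c\sqrt{f^2-1}}=\mathbb Ee^z=1+\mathbb E(e^z-1-z).
$$

With $|z|\le4\omega_ct'$ and Eq. (5), the last term is at most $C\omega_c^4$. This proves Eq. (10).

## Appendix C: Construction of the ballistic state

From here on, constants depend only on $\eta_0$. We rescale $\tau=\omega t$ and $X=\omega x$. A prime denotes $\partial_X$, and $\partial_s=\partial_\tau+s\partial_X$. Define

$$
\mu=\omega^{-2},\quad \Lambda=\omega\ell,\quad \beta=\frac\eta\Lambda,\quad \kappa=\mu+\mu^2\Lambda,\quad \delta=\frac\kappa\Lambda,\quad \varepsilon=(f^3\ell^2)^{-1/2}.
$$

For $\omega$ comparable to $\omega_0$,

$$
\mu\asymp\eta^2\varepsilon^{4/3}\ell^{-2/3},\qquad \mu^2\Lambda\asymp\eta^3\varepsilon^2. \tag{C1}
$$

The hypothesis of Result 3(a) therefore makes $\kappa/\eta$ as small as we wish.

Write $u=\theta+v(X,\theta)$, where $\theta=\tau-\int k\,dX$ and $v$ is $2\pi$-periodic in $\theta$ with zero mean. Let $S(X)$ be the $\theta$ average of $\sin u$, and $\bar S$ its spatial mean. The $\theta$ averages of Eqs. (1) and (2) are equivalent to

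$$
\omega=\omega_c(f-\bar S),\qquad k'=\beta+\mu(\bar S-S),\qquad k(\pm\Lambda)=\pm\eta. \tag{C2}
$$

We will have $\beta/2\le k'\le2\beta$, and hence $|k|\le\eta$.

### 1. Two linear estimates

We expand in harmonics $e^{in\theta}$ and use indices $j=(n,s)$. Let

$$
\|Y\|^2=\sum_j(1+|n|)^{2q}\sup_X|Y_j|^2,
$$

and let $\|H\|_1$ be the same norm with the supremum replaced by the $L^1$ norm in $X$. We take $q=2$ in this Appendix, which gives an algebra norm on scalar functions, and $q=0$ in Appendix D.

*Transport.* Let $d$ be diagonal with $s\operatorname{Re}d_{ns}\ge0$. Consider

$$
Y'+dY=H,\qquad Y_{n,-s}(s\Lambda)=rY_{ns}(s\Lambda)+e_{ns}.
$$

Along its direction of travel, $|Y_j|$ grows by at most $\int|H_j|$. A round trip multiplies the homogeneous solution by at most $r^2$ in modulus, and $1-r\ge\eta$. The solution is therefore unique and obeys

$$
\|Y\|\le C\eta^{-1}\big(\|H\|_1+|e|\big). \tag{C3}
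$$

Here $|e|$ is the weighted $\ell^2$ norm of the boundary errors.

*Removal of nonresonant couplings.* Consider

$$
Y'+dY=\mu AY+H,\qquad d_{ns}=s\lambda+in(s-k). \tag{C4}
$$

Assume that $A$ connects only neighboring $n$ and has bounded entries with derivatives $O(\beta)$. Split $A=A^{\rm nr}+A^{\rm res}$ so that $|d_j-d_{j'}|\ge1-\eta_0$ for all entries of $A^{\rm nr}$. Set

$$
Q_{jj'}=\frac{A^{\rm nr}_{jj'}}{d_j-d_{j'}},\qquad Z=(1-\mu Q)Y.
$$

Since $dQ-Qd=A^{\rm nr}$,

$$
Z'+dZ=\mu A^{\rm res}Z+(1-\mu Q)H+\big[\mu^2(A^{\rm res}Q-QA)-\mu Q'\big]Y. \tag{C5}
$$

The last term has $\|\cdot\|_1$ norm at most $C\kappa\|Y\|$, and the boundary errors change by at most $C\mu\|Y\|$. If $A^{\rm res}=0$ and $\kappa/\eta$ is small, a Neumann series shows that Eq. (C4) is uniquely solvable and again obeys Eq. (C3).

### 2. Modulated traveling wave

Let $Y_s=\partial_{-s}v$, so that $v_n=(Y_{n+}+Y_{n-})/(2in)$. For $n\ne0$, the equation of motion is equivalent to

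$$
Y_{ns}'+in(s-k)Y_{ns}=-s\mu\,[\sin(\theta+v)]_n,
$$

with the reflection conditions above and $e=0$.

As in Whitham theory [14], we start from a traveling wave. The implicit function theorem gives an odd periodic solution of

$$
(1-k^2)V_{\theta\theta}+\mu\sin(\theta+V)=0,\qquad V=\frac{\mu\sin\theta}{1-k^2}+O(\mu^2).
$$

Its derivatives with respect to $k$ are $O(\mu)$ in every Sobolev norm, and $\sin(\theta+V)$ has zero mean. The functions $Y^0_s=(1+sk)V_\theta$ solve the equation up to the term $k'\partial_kY^0$. Because $k(\pm\Lambda)=\pm\eta$, they satisfy the reflection conditions *exactly*.

Put $v=V+\varphi$ and $Y=Y^0+Y^1$. Then $Y^1$ obeys Eq. (C4) on the harmonics $n\neq0$, with $\lambda=0$ and

$$
(AY^1)_{ns}=-s[\varphi\cos\theta]_n,\qquad H=-k'\partial_kY^0+\mathcal N,
$$

$$
\mathcal N_{ns}=-s\mu\big[\sin(\theta+V+\varphi)-\sin(\theta+V)-\varphi\cos\theta\big]_n .
$$

For neighboring nonzero $n,n'$, the denominator has modulus $|s-k|$ if the directions agree. Otherwise its modulus is at least $|n+n'|-|k|\ge2$. Hence $A^{\rm res}=0$.

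### 3. Fixed point

Regard $S$ and $\varphi$ as continuous functions of $X/\Lambda$ in the convex set $\sup|S|,\|\varphi\|\le C_1\delta$, with the radius evaluated at $\omega_0$. Define $\omega$ and $k$ by Eq. (C2). Then $\omega/\omega_0$ and $k'/\beta$ both equal $1+O(C_1\mu\kappa/\eta)$.

Evaluate $H$ with these functions and solve the linear problem for $Y^1$. This gives a new $\varphi$, and from it a new $S$.

The sources $\mathcal N$ and $(k'-\beta)\partial_kY^0$ have $\|\cdot\|_1$ norm at most $C(C_1+C_1^2)\kappa\delta$. For the remaining source $-\beta\partial_kY^0$, subtract

$$
Y^2=-\beta d^{-1}\partial_kY^0=O(\mu\beta)
$$

from $Y^1$. This leaves sources $O(\mu\beta^2+\mu^2\beta)$ and boundary errors $O(\mu\beta)$, of total size $C\beta\kappa=C\eta\delta$. By Eq. (C3),

$$
\|Y^1\|\le C\delta+C(C_1+C_1^2)(\kappa/\eta)\,\delta .
$$

The new $\varphi$ and $S$ are bounded by $C\|Y^1\|$. Choosing first $C_1$ large and then $\kappa/\eta$ small makes the set invariant.

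The map is compact, since the new $\varphi$ gains one power of $n$ and each harmonic has a bounded derivative. It is continuous by compactness and uniqueness for the linear problem. Schauder's theorem gives a periodic conducting state with $\|Y^1\|\le C\delta$.

Finally, averaging Eq. (A1) over a period gives

$$
\frac{\omega_0}{\omega}=\frac12\sum_\pm\big\langle u_\tau(\pm\Lambda)^2\big\rangle=1+\frac{\mu^2}{2(1-\eta^2)^2}+O(\mu\delta).
$$

Since $\delta/\mu=\mu+1/\Lambda=O(1/\omega_0)$, this proves Eq. (11).

## Appendix D: Stability of the ballistic state

### 1. Reduction to two resonant pairs

The function $p=u_\tau=1+O(\mu)$ is a positive solution of the linearized equation. Write a general solution as $w=pz$, and now let $Y_s=p\,\partial_{-s}z$. Substitution gives

$$
\partial_sY_s=-(\partial_{-s}\ln p)\,Y_{-s}=\left[\frac{\mu\sin\theta}{1-sk}+O(\delta)\right]Y_{-s}, \tag{D1}
$$

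with the same reflection conditions. By Appendix C, the $O(\delta)$ bound holds for the sum of the suprema of the harmonics.

Consider a Floquet solution $Y_s=e^{\lambda\tau}\sum_nY_{ns}e^{in\theta}$, with $\lambda=\rho+i\nu$ and $\rho\ge0$. By complex conjugation, we may take $0\le\nu\le\frac12$. A solution of finite energy has square-integrable sources, so $\|Y\|<\infty$ by Eq. (C3). It satisfies Eq. (C4) with $\|H\|_1\le C\kappa\|Y\|$ and

$$
(AY)_{ns}=\frac{s\,(Y_{n-1,-s}-Y_{n+1,-s})}{2i(1-sk)}.
$$

The denominators are

$$
d_{ns}-d_{n',-s}=2s\rho+i\big[s(2\nu+n+n')-(n-n')k\big].
$$

Their modulus is at least $1-\eta_0$ unless $n+n'=-1$. After the transformation (C5), only the two disjoint pairs $j=(0,s)$, $j'=(-1,-s)$ remain coupled. For them,

$$
A_{jj'}=\frac{s}{2i(1-sk)},\qquad A_{j'j}=\frac{s}{2i(1+sk)},
$$

$$
D\equiv d_j-d_{j'}=2s\rho+i[s(2\nu-1)-k].
$$

Define

$$
R=\frac{D^*}{|D|^2+\beta},\qquad g=\frac{\mu}{\sqrt\beta}\asymp\eta\varepsilon .
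$$

Changing the integration variable from $X$ to $k$ gives, uniformly in $\lambda$,

$$
\sup|R|+\int\big(|1-RD|+|R'|\big)dX\le\frac{C}{\sqrt\beta},
$$

$$
\int|\operatorname{Re}R|\,dX\le\frac C\beta,\qquad \int|R|^2dX\le\frac{C}{\beta^{3/2}}. \tag{D2}
$$

For small $g$, make the near-identity transformation

$$
W_j=Z_j-\mu A_{jj'}RZ_{j'},\qquad W_{j'}=Z_{j'}+\mu A_{j'j}RZ_j,
$$

with $W=Z$ on the other harmonics. Differentiation gives

$$
W_j'+(d_j+i\psi)W_j=c_jW_{j'}+H_j,
$$

$$
W_{j'}'+(d_{j'}-i\psi)W_{j'}=c_{j'}W_j+H_{j'}, \tag{D3}
$$

where

$$
c_j=\mu A_{jj'}(1-RD-R'),\qquad c_{j'}=\mu A_{j'j}(1-RD+R'),\qquad \psi=-\frac{\mu^2\operatorname{Im}R}{4(1-k^2)}.
$$

The new contributions to $H$ come from $\mu A'R$, from $\mu^2\operatorname{Re}R$, and from replacing $Z$ by $W$. By Eq. (D2),

$$
\int\big(|c_j|+|c_{j'}|\big)dX\le Cg,\qquad \|H\|_1\le C(\kappa+\eta g+g^2)\|W\|,
$$

$$
|e|\le C\mu\big(1+\max_\pm|R(\pm\Lambda)|\big)\|W\|\le Cg\|W\|. \tag{D4}
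$$

The integral of $|\psi|$ can be logarithmically large. Since $\psi$ is real, it does not affect the transport estimate.

### 2. Stability for small $\varepsilon$

Equations (C3), (D3) and (D4) give

$$
\|W\|\le C\eta^{-1}(g+\kappa)\|W\|\le C\varepsilon\|W\|
$$

for $\varepsilon\le1$. For small $\varepsilon$, it follows that $Y=0$. Every Floquet mode with a multiplier of modulus at least one is therefore a multiple of $p$.

A generalized eigenvector would give $z=\tau+\text{periodic}$. This would produce a nonzero periodic $Y$, which has just been excluded. The multiplier $1$ is thus algebraically simple.

The linearized period map on $H^1\times L^2$ is the free evolution plus a Duhamel term. That term is compact because the perturbation $w\cos u$ involves no derivative of $w$. The free evolution decays exponentially apart from its rank-one constant part. The essential spectral radius is therefore below one, and all the spectrum other than $1$ lies in a disk of radius below one.

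The nonlinear period map, followed by subtraction of $2\pi$, is $C^1$. The orbit is a $C^1$ curve $\Gamma$ of its fixed points. Write a nearby point as $\Gamma(\tau)+\xi$, with $\xi$ in the stable subspace at $\Gamma(0)$. In an adapted norm, each iteration contracts $\xi$ by a fixed factor and changes $\tau$ by $O(|\xi|)$. Nearby solutions therefore converge exponentially to a time shift of the state. This proves Result 3(b).

### 3. Period doubling

Assume the hypotheses of Result 3(c), and let $\eta\to0$ with $\varepsilon^{-2}\in I$. Constants may now depend on $I$. Part (a) applies. By Eqs. (11) and (C1),

$$
\kappa=O(\eta^3),\qquad \Lambda\in\pi\mathbb Z+O(\eta^3),\qquad g=\eta\varepsilon\,(1+o(1)).
$$

Take $\lambda=\beta\varsigma+i/2$, with $\varsigma\ge0$ in a bounded interval. Then $D=2s\beta\varsigma-ik$ and $|R(\pm\Lambda)|\le1/\eta$. Both $\|H\|_1$ and $|e|$ in Eq. (D4) are thus $O(\eta^2)\|W\|$.

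Drop the left reflection condition for $n=0,-1$, and prescribe instead

$$
(Y_{0+},Y_{-1,+})(-\Lambda)=\zeta\in\mathbb C^2.
$$

These two harmonics no longer make closed round trips, so their transport estimate has no factor $1/\eta$. The other harmonics have only $O(\eta^2)$ sources. The modified problem is therefore uniquely solvable by a Neumann series, with $\|W\|\le C|\zeta|$. Define

$$
\mathcal T\zeta=r\,(Y_{0-},Y_{-1,-})(-\Lambda).
$$

The matrix $\mathcal T$ is continuous in $\varsigma$, and a zero of $\det(1-\mathcal T)$ gives a Floquet solution.

Equation (D1) is real, so the modified problem is invariant under $Y_{-1-n,s}\mapsto e^{i(\theta-\tau)}Y_{ns}^*$. Consequently $\mathcal T_{22}=\mathcal T_{11}^*$ and $\mathcal T_{21}=\mathcal T_{12}^*$, which gives

$$
\det(1-\mathcal T)=|1-\mathcal T_{11}|^2-|\mathcal T_{12}|^2.
$$

For our choice of $\lambda$, $\psi$ is the same for both pairs. Let all primitives start at the zero $X_0$ of $k$, and set

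$$
\hat W_{0s}=e^{i\int\psi+is(X+\Lambda)/2}\,W_{0s},\qquad 
\hat W_{-1,s}=e^{i\int(k-\psi)-is(X+\Lambda)/2}\,W_{-1,s}.
$$

Then

$$
\hat W_{0s}'+s\beta\varsigma\,\hat W_{0s}=c_{0s}\,e^{-i\int(k-2\psi)}\,\hat W_{-1,-s}+\hat H_{0s}.
$$

The right reflection acquires the factors $e^{\mp2i\Lambda}=1+O(\eta^3)$, and each $\hat W_{ns}$ with $n=0,-1$ is constant up to $O(\eta)|\zeta|$. Integrating over one round trip gives

$$
\mathcal T_{11}=r^2e^{-4\eta\varsigma}+O(\eta^2)=1-4\eta(1+\varsigma)+O(\eta^2),
$$

$$
|\mathcal T_{12}|=\Big|\sum_ss\int c_{0s}\,e^{-i\int(k-2\psi)}dX\Big|+O(\eta^2).
$$

Put $\xi=\sqrt\beta\,(X-X_0)$, whose range tends to the whole line. Locally uniformly, $k/\sqrt\beta\to\xi$, $\int\psi\to0$ and $\sqrt\beta R\to\hat R=i\xi/(1+\xi^2)$. After division by $g$, each integrand is bounded by $C/(1+\xi^2)$. By dominated convergence, each term of the sum, divided by $g$, tends to

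$$
\frac1{2i}\int_{-\infty}^\infty\Big[e^{-i\xi^2/2}-\partial_\xi\big(\hat R\,e^{-i\xi^2/2}\big)\Big]d\xi=\frac{\sqrt{2\pi}\,e^{-i\pi/4}}{2i}.
$$

Hence, uniformly in the parameters,

$$
\eta^{-2}\det(1-\mathcal T)=16(1+\varsigma)^2-2\pi\varepsilon^2+o(1).
$$

For $\varepsilon^{-2}=f^3\ell^2<\pi/8$, this is negative at $\varsigma=0$ and positive at a sufficiently large fixed $\varsigma$. It therefore vanishes at some $\varsigma>0$.

Equation (D1) implies $\partial_+(Y_+/p)=\partial_-(Y_-/p)$, so the resulting $Y$ comes from a function $z$. Its additive constant can be chosen so that $w=pz$ is a Floquet mode. The multiplier is $-e^{2\pi\beta\varsigma}<-1$, which proves Result 3(c).

## References

1. T. Giamarchi, *Quantum Physics in One Dimension* (Oxford University Press, 2003).
2. S. Krinner *et al.*, Proc. Natl. Acad. Sci. USA **113**, 8144 (2016).
3. M. Lebrat *et al.*, Phys. Rev. X **8**, 011053 (2018).
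4. D. L. Maslov and M. Stone, Phys. Rev. B **52**, R5539 (1995); V. V. Ponomarenko, *ibid.* **52**, R8666 (1995); I. Safi and H. J. Schulz, *ibid.* **52**, R17040 (1995).
5. V. V. Ponomarenko and N. Nagaosa, *Transport through a 1D Mott-Hubbard insulator of finite length*, arXiv:cond-mat/9711167.
6. A.-M. Visuri *et al.*, Phys. Rev. Research **2**, 023062 (2020).
7. A.-M. Visuri, *Sine-Gordon dynamics in spin transport*, arXiv:2311.06862.
8. W. C. Stewart, Appl. Phys. Lett. **12**, 277 (1968); D. E. McCumber, J. Appl. Phys. **39**, 3113 (1968).
9. C. Baesens and R. S. MacKay, Nonlinearity **17**, 567 (2004).
10. Th. Gallay and G. Raugel, Z. Angew. Math. Phys. **48**, 451 (1997).
11. G. Katriel, Differential Integral Equations **20**, 1167 (2007).
12. S. Pagano *et al.*, Phys. Rev. B **33**, 174 (1986).
13. M. N. Rosenbluth, Phys. Rev. Lett. **29**, 565 (1972).
14. G. B. Whitham, *Linear and Nonlinear Waves* (Wiley, 1974).
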